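\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\fw}{fw}
\DeclareMathOperator{\mw}{mw}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\maj}{maj}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\TT}{\mathcal T}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Linear neighborhood complexity bounds\\ radius-one merge-width and flip-width}
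\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the vertices of a graph have at most $c|A|$ different neighborhoods in every nonempty vertex set $A$. We prove that the radius-one merge-width and flip-width of the graph are then bounded by a polynomial in $c$, regardless of its size, and that a witnessing decomposition can be found in polynomial time. For $n$-vertex graphs the best previous bound, due to Dreier, M\"ahlmann, McCarty, Pilipczuk and Toru\'nczyk, was $O_c(\log n)$. It follows that radius-one merge-width is bounded in terms of radius-two flip-width, and that it is bounded on every hereditary small class. These are the radius-one cases of two conjectures of Dreier and Toru\'nczyk. The hypothesis cannot be relaxed to any superlinear bound. For graphs with $O(|A|^d)$ neighborhoods in every set $A$, where $d>1$, we obtain the bound $O(n^{1-1/d})$, which is tight for every integer $d$.
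\end{abstract}

\section{Introduction}

Flip-width was introduced by Toru\'nczyk~\cite{Tor} in order to carry Sparsity theory over to dense graphs. It is a family of parameters $\fw_r$, one for each radius $r$, defined by a pursuit game. The first of them, $\fw_1$, was proposed as a dense counterpart of degeneracy. Dreier and Toru\'nczyk~\cite{DT} then introduced the merge-width parameters $\mw_r$, which are defined by decompositions and are therefore suited to algorithms. Bounded merge-width implies bounded flip-width, and they conjectured the converse.

\begin{conjecture}[\cite{DT}]\label{conj:main}
If $\fw_r$ is bounded on a graph class for every $r$, then so is $\mw_r$ for every $r$.
\end{conjecture}

Up to factors $n^{o(1)}$, the theory has recently been completed. Monadically dependent classes have almost bounded merge-width~\cite{DMPT}, and first-order model checking is fixed-parameter tractable on them~\cite{DMT}. This confirms the two principal conjectures of~\cite{Tor}.

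These advances rest on a counting invariant, \emph{neighborhood complexity}, which is the number of sets $N(v)\cap A$ for a given vertex set $A$. Dreier, M\"ahlmann, McCarty, Pilipczuk and Toru\'nczyk~\cite{DMMPT} proved that it is almost linear in $|A|$ in monadically dependent classes. They also showed how to turn a bound on this count into a decomposition: an $n$-vertex graph with neighborhood complexity $O(|A|^d)$ has radius-one merge-width $O(n^{1-1/d}\log n)$.

The logarithmic factor is harmless in the study of monadic dependence. It is an obstacle when one aims at \emph{bounded} width, as in Conjecture~\ref{conj:main}, since for $d=1$ the bound reads $O(\log n)$. The case $d=1$ is also the case of most interest. Neighborhood complexity is linear in classes of bounded expansion~\cite{RVS}, of bounded twin-width (see~\cite{BFLP}), of bounded flip-width~\cite{BG}, and in hereditary small classes~\cite{SZZ}.

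There is a reason to suspect that the logarithm is necessary. The proof in~\cite{DMMPT} uses the reweighting method behind Welzl's orders of low crossing number. For those orders, a logarithm is unavoidable already in cographs~\cite{CG}.

\paragraph{Contribution}
We show that the logarithm can be removed. Linear neighborhood complexity by itself forces a decomposition of constant radius-one width, and hence a winning strategy for the flipper with flips of constant size. Together with a result of Bonamy and Geniet~\cite{BG}, this gives the following implications between properties of graph classes, where the middle one is new:
\[
\text{bounded }\fw_2\ \Longrightarrow\ \text{linear neighborhood complexity}\ \Longrightarrow\ \text{bounded }\mw_1\ \Longrightarrow\ \text{bounded }\fw_1.
\]
Our decompositions control radius one only. We therefore prove the conclusion of Conjecture~\ref{conj:main} for $r=1$, and not the whole conjecture.

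\section{Overview}\label{sec:overview}

We state the results here; definitions are given in Section~\ref{sec:prelims}. For a graph $G$, put
\[
\nc(G):=\max_{\emptyset\ne A\subseteq V(G)}\frac{|\{N(v)\cap A\mid v\in V(G)\}|}{|A|}.
\]
A class has \emph{linear neighborhood complexity} if $\nc$ is bounded on it.

\paragraph{Linear neighborhood complexity}
Our main result is the following.

\begin{theorem}\label{thm:main}
Every graph $G$ with $\nc(G)\le c$ satisfies
\[
\mw_1(G)\le O\bigl(c^4\log(2c)\bigr)\qquad\text{and}\qquad \fw_1(G)\le O\bigl(c^8\log^2(2c)\bigr),
\]
where the implied constants are absolute. A merge sequence witnessing the first bound can be computed from $G$ alone in deterministic polynomial time.
\end{theorem}

Bonamy and Geniet~\cite{BG} proved that if $\fw_2(G)\le k$, then the vertices outside a nonempty set $A$ have at most $2^{2k+1}|A|$ different neighborhoods in $A$. Hence $\nc(G)\le 2^{2k+1}+1$, and we get the following.

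\begin{corollary}\label{cor:fw}
If $\fw_2(G)\le k$, then $\mw_1(G)\le O(k\cdot 2^{8k})$.
\end{corollary}

A hereditary class is \emph{small} if it contains at most $n!\cdot 2^{O(n)}$ graphs with vertex set $\{1,\ldots,n\}$. It is conjectured in~\cite{DT} that such classes have bounded merge-width. Sylvester, Zamaraev and Zhukovskii~\cite[Theorem~1]{SZZ} proved that they have linear neighborhood complexity.

\begin{corollary}
Every hereditary small class has bounded radius-one merge-width and bounded radius-one flip-width.
\end{corollary}

\paragraph{Superlinear neighborhood complexity}
Theorem~\ref{thm:main} is sharp: no superlinear bound on the number of neighborhoods implies that $\mw_1$ or $\fw_1$ is bounded (Proposition~\ref{prop:superlinear}). For polynomial bounds we remove the logarithm as well. This case is much easier, because a geometric series converges.

\begin{theorem}\label{thm:poly}
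Fix reals $c\ge1$ and $d>1$. If the vertices of an $n$-vertex graph $G$ have at most $c|A|^d$ different neighborhoods in every nonempty set $A$, then $\mw_1(G)\le O_{c,d}(n^{1-1/d})$. For integer $d$ and $c\ge 2^{d+1}$, this is tight up to the constant factor.
\end{theorem}

\paragraph{Proof outline}
A merge sequence describes a graph by a chain of partitions. Each pair of parts has a default adjacency, and the pairs of vertices that contradict it become \emph{resolved}. A resolved pair stays resolved in all coarser partitions. A chain with geometrically decreasing numbers of parts has about $\log n$ levels. If each level adds a few resolved parts to a vertex, the width becomes logarithmic.

We prevent this accumulation by resolving a pair $xy$ only when \emph{each} of $x,y$ has both a neighbor and a non-neighbor in the part of the other. A vertex that splits a part in this way also splits every coarser part containing it. So the resolved pairs of a vertex, from all the finer levels together, lie in the few parts that it splits at the current level.

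For this to be possible, all the remaining pairs between two parts must have the same adjacency. We achieve this with a delay of one level: each partition classifies the vertices by their adjacency to a set that meets every part of the preceding, coarser partition. Parts with very many descendants need separate care, and for them the defaults are decided by a majority vote. All these requirements are enforced at all levels at once, by a saturation process. The main point of the analysis is that this process does not cascade.

\paragraph{Related work}
The closest result is the $O(n^{1-1/d}\log n)$ bound of~\cite{DMMPT}. We follow Dreier, M\"ahlmann, Pilipczuk and Toru\'nczyk~\cite{DMPT} in using partitions into neighborhood types over a chain of sets, and in building such sets by closure rules. Their construction handles every radius. It proceeds one level at a time, and its width grows linearly with the number of levels. Our Rule~1 is a dense form of the closure lemma of Drange et al.~\cite{Drange}. The sampling in Lemma~\ref{lem:sample} is the usual $\varepsilon$-net argument~\cite{HW}. The strategy in Lemma~\ref{lem:flipper} follows the translation of merge sequences into flipper strategies in~\cite{DT}; we add a count that makes the bound polynomial. Theorem~\ref{thm:poly} uses the spanning paths of Chazelle and Welzl~\cite{CW}.

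\paragraph{Organization}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:chains} constructs the chain of partitions. Section~\ref{sec:decomp} turns it into a merge sequence and a strategy, proving Theorem~\ref{thm:main}. Section~\ref{sec:superlinear} proves Theorem~\ref{thm:poly} and the lower bounds. Section~\ref{sec:discussion} discusses limitations and questions.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
Graphs are finite, simple and nonempty. Given a graph $G$ with vertex set $V$, we write $M(x,y)=1$ if $xy$ is an edge, and $M(x,y)=0$ otherwise. Thus $M$ is symmetric and $M(x,x)=0$. A vertex $x$ \emph{splits} a set $X\subseteq V$ if $M(x,\cdot)$ is not constant on $X$.

For $A\subseteq V$, let $\TT(A)$ be the partition of $V$ in which $x$ and $y$ lie in the same part if and only if $N(x)\cap A=N(y)\cap A$. Its parts are the \emph{types} over $A$. We will use three immediate properties.
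\begin{itemize}
\item If $A\subseteq B$, then $\TT(B)$ refines $\TT(A)$.
\item Adding a vertex $x$ to $A$ cuts in two exactly those types that $x$ splits. In particular, no vertex of $A$ splits a type over $A$.
\item If $\nc(G)\le c$, then $|\TT(A)|\le c\cdot\max(1,|A|)$.
\end{itemize}

\subsection{Merge-width and flip-width}
We use the definition of merge-width from~\cite{DT}, in the form given in~\cite{BG}.

\begin{definition}
A \emph{merge sequence} of $G$ is a sequence $(\QQ_1,R_1),\ldots,(\QQ_m,R_m)$ such that:
\begin{enumerate}
\item $\QQ_1,\ldots,\QQ_m$ are partitions of $V$, each coarser than or equal to the previous one, $\QQ_1$ consists of singletons, and $\QQ_m=\{V\}$;
\item $R_1\subseteq\cdots\subseteq R_m\subseteq\binom V2$;
\item for all $t$ and all $P,Q\in\QQ_t$, possibly equal, the pairs $xy\in\binom V2- R_t$ with $x\in P$ and $y\in Q$ are either all edges or all non-edges.
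\end{enumerate}
Its \emph{radius-$r$ width} is the maximum, over $t\ge2$ and $v\in V$, of the number of parts of $\QQ_{t-1}$ that contain a vertex at distance at most $r$ from $v$ in the graph $(V,R_t)$. The least radius-$r$ width of a merge sequence of $G$ is denoted $\mw_r(G)$.
\end{definition}

Pairs in $R_t$ are called \emph{resolved} at step $t$. For $R\subseteq\binom V2$ we write $R(v):=\{u\mid uv\in R\}$.

A \emph{$k$-flip} of $G$ is obtained by choosing a partition of $V$ into at most $k$ parts, and complementing the adjacency between some pairs of parts, which may be equal. In the \emph{flipper game} of radius $r$ and width $k$~\cite{Tor}, the runner starts at a vertex $v_0$ of $G_0:=G$. In round $i$ the flipper names a $k$-flip $G_i$ of $G$. The runner then picks a vertex $v_i$ at distance at most $r$ from $v_{i-1}$ in $G_{i-1}$. The flipper wins once $v_i$ is isolated in $G_i$. The least $k$ for which the flipper can force a win is $\fw_r(G)$.

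\section{Saturated chains}\label{sec:chains}

In this section and the next, $G$ is an $n$-vertex graph and $c\ge\nc(G)$ is an integer. Set
\[
\rho:=8c,\qquad k:=4c\rho^2=256c^3,\qquad s:=5\lceil\log_2c\rceil+15,\qquad L:=(s+2)k.
\]
Let $J\ge0$ be the least integer with $\rho^{J+1}\ge n$.

A \emph{chain} is a sequence $A_0\subseteq A_1\subseteq\cdots$ of subsets of $V$ with $A_i=V$ for all $i\ge J$. We write $\PP_i:=\TT(A_i)$, so that larger indices give finer partitions. At level $i$, we measure a set $X\subseteq V$ by
\[
\|X\|_i:=\text{the number of parts of $\PP_{i+2}$ that meet $X$}.
\]
A part $P\in\PP_i$ is \emph{large} if $\|P\|_i\ge L$. The two \emph{sides} of a vertex $x$ in $P$ are the sets $P\cap N(x)$ and $P-N(x)$.

\begin{definition}\label{def:saturated}
A chain is \emph{saturated} if the following conditions hold for every $i\ge0$.
\begin{enumerate}[label=\textup{(S\arabic*)},ref=\textup{(S\arabic*)}]
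\item\label{S1} Every vertex splits at most $\rho$ parts of $\PP_i$.
\item\label{S2} For every vertex $x$ and every $P\in\PP_i$, some side $X$ of $x$ in $P$ satisfies $\|X\|_i\le k$.
\item\label{S3} Every part of $\PP_i$ meets $A_{i+1}$.
\end{enumerate}
If $P$ is large, then exactly one side of $x$ is as in \ref{S2}, because $L>2k$. We call it the \emph{minority side}, and let $\maj(x,P)\in\{0,1\}$ be the value of $M(x,\cdot)$ on the other side. The last condition is:
\begin{enumerate}[resume,label=\textup{(S\arabic*)},ref=\textup{(S\arabic*)}]
\item\label{S4} If $P\in\PP_i$ is large and $x,x'$ lie in the same part of $\PP_i$, then $\maj(x,P)=\maj(x',P)$.
\end{enumerate}
\end{definition}

The chain with all sets equal to $V$ is saturated. What we need is a saturated chain that starts with small sets.

\begin{theorem}\label{thm:chain}
There is a saturated chain with $|A_i|\le\rho^{i+1}$ for all $i\ge0$.
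\end{theorem}

The rest of this section proves Theorem~\ref{thm:chain}. Condition~\ref{S4} will be enforced using the next lemma, which shows that a majority can be read off from few vertices.

\begin{lemma}\label{lem:sample}
Let $\Gamma$ be a set of $L$ vertices. Suppose that for every $x\in V$ there is a value $\beta_\Gamma(x)\in\{0,1\}$ such that $M(x,y)=\beta_\Gamma(x)$ for all but at most $k$ vertices $y\in\Gamma$. Then there is a set $W\subseteq\Gamma$ with $|W|\le s$ such that $\beta_\Gamma(x)$ depends only on $N(x)\cap W$.
\end{lemma}
\begin{proof}
Draw $w_1,\ldots,w_s$ from $\Gamma$ independently and uniformly at random. Call $x$ \emph{bad} if $M(x,w_j)\neq\beta_\Gamma(x)$ for at least $s/2$ indices $j$. Since $k/L\le1/16$, a fixed vertex is bad with probability at most $2^s\cdot16^{-s/2}=2^{-s}$.

Whether $x$ is bad depends only on its type over $\Gamma$, and there are at most $cL=256c^4(s+2)$ such types. We have $s+2<128c$ and $2^s\ge2^{15}c^5$, so $cL<2^s$. Hence for some choice of $w_1,\ldots,w_s$ no vertex is bad. Then $\beta_\Gamma(x)$ is the majority value among $M(x,w_1),\ldots,M(x,w_s)$, and we take $W:=\{w_1,\ldots,w_s\}$.
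\end{proof}

\subsection{The saturation process}
Start with $A_i=\emptyset$ for $i<J$ and $A_i=V$ for $i\ge J$. To \emph{insert} a vertex at level $i$ means to add it to $A_j$ for all $j\ge i$. During the process, the partitions $\PP_i$ and the numbers $\|X\|_i$ refer to the current chain.

We also record, at each level, some sets of vertices called \emph{samples}; initially there are none. A part of $\PP_i$ is \emph{certified} if it contains more than $2k$ elements of some sample recorded at level $i$. Apply the following rules at levels $0\le i<J$, in any order, for as long as possible.

\begin{description}
\item[Rule 1.] If a vertex $x$ splits more than $\rho$ parts of $\PP_i$, insert $x$ at level $i$.
\item[Rule 2.] If a vertex $x$ and a part $P\in\PP_i$ violate \ref{S2}, insert $x$ at level $i$.
\item[Rule 3.] If a part $P\in\PP_i$ is disjoint from $A_{i+1}$, insert one vertex of $P$ at level $i+1$.
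\item[Rule 4.] Suppose that \ref{S2} holds at level $i$, and that $P\in\PP_i$ is large and not certified. Choose a set $\Gamma\subseteq P$ of $L$ vertices from distinct parts of $\PP_{i+2}$, and record it as a sample at level $i$. Insert at level $i$ the vertices of the set $W$ that Lemma~\ref{lem:sample} gives for $\Gamma$.
\end{description}
Lemma~\ref{lem:sample} does apply in Rule~4: by \ref{S2}, every vertex has a side in $P$ containing at most $k$ elements of $\Gamma$.

Each partition only gets refined during the process. Therefore, a set that was a part of $\PP_i$ at some moment is, at every later moment, a union of parts of $\PP_i$, and so also of $\PP_{i+2}$. Likewise, vertices that lie in distinct parts of $\PP_{i+2}$ continue to do so.

\begin{lemma}\label{lem:count}
At every moment, the numbers of applications of Rules 1, 2, 3 and 4 made so far at level $i$ are at most
\[
\frac{|\PP_i|}{\rho},\qquad \frac{|\PP_{i+2}|}{k},\qquad |\PP_i|,\qquad\text{and}\qquad\frac{|\PP_{i+2}|}{sk},
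\]
respectively.
\end{lemma}
\begin{proof}
\emph{Rule 1.} Each application increases $|\PP_i|$ by more than $\rho$.

\emph{Rule 2.} We maintain a family $\FF$ of pairwise disjoint sets, initially empty. Each member is a union of parts of $\PP_i$ and meets more than $k$ parts of $\PP_{i+2}$. When the rule is applied to $x$ and $P$, the part $P$ is contained in at most one member of $\FF$ and is disjoint from all the others. Remove that member, if it exists, and add the two sides of $x$ in $P$. Once $x$ is inserted, the stated properties of $\FF$ hold again, and $|\FF|$ has grown by at least one. As the members are disjoint unions of parts of $\PP_{i+2}$, we always have $|\FF|\le|\PP_{i+2}|/k$.

\emph{Rule 3.} Suppose that this rule inserts $v$ and later $v'$. When $v'$ is chosen, its part of $\PP_i$ is disjoint from $A_{i+1}$, so it does not contain $v$. Hence the inserted vertices lie in distinct parts of $\PP_i$.

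\emph{Rule 4.} Let $P_1,\ldots,P_N$ be the parts to which the rule was applied, in this order, and let $\Gamma_1,\ldots,\Gamma_N$ be the samples. If $t<t'$, then $P_{t'}$ is either contained in $P_t$ or disjoint from it. Moreover, $P_{t'}$ was not certified when it was chosen, so
\begin{equation}\label{eq:lost}
|P_{t'}\cap\Gamma_t|\le2k\qquad\text{for }t<t'.
\end{equation}
In particular, the sets $P_t$ are distinct. They form a forest under inclusion, in which children have larger indices than their parents.

Let $d_t$ be the number of children of $P_t$, and let $P_t^\circ$ be obtained from $P_t$ by removing its children. The sets $P_t^\circ$ are pairwise disjoint unions of parts of $\PP_{i+2}$. By \eqref{eq:lost}, the set $P_t^\circ$ contains at least $L-2kd_t$ elements of $\Gamma_t$, and these lie in distinct parts of $\PP_{i+2}$. Since $\sum_td_t\le N$, we get
\[
|\PP_{i+2}|\ge\sum_{t=1}^N(L-2kd_t)\ge N(L-2k)=Nsk.\qedhere
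\]
\end{proof}

By Lemma~\ref{lem:count}, the process stops after $O(nJ)$ steps. From now on we consider the final chain.

\begin{lemma}
The final chain is saturated.
\end{lemma}
\begin{proof}
For $i\ge J$ we have $A_i=V$. No vertex splits a part of $\PP_i$ and no part is large, so all four conditions hold.

Let $i<J$. Conditions \ref{S1}--\ref{S3} hold because Rules 1--3 do not apply. As Rule~4 does not apply either, every large part $P\in\PP_i$ contains more than $2k$ elements of some sample $\Gamma$ recorded at level $i$. For any vertex $x$, more than $k$ of these elements $y$ satisfy $M(x,y)=\beta_\Gamma(x)$. They lie in distinct parts of $\PP_{i+2}$, so the side of $x$ containing them is not the minority side. Thus $\maj(x,P)=\beta_\Gamma(x)$. This value depends only on the neighborhood of $x$ in the set $W$ inserted together with $\Gamma$. Since $W\subseteq A_i$, condition \ref{S4} follows.
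\end{proof}

\subsection{Bounding the sizes}
\begin{proof}[Proof of Theorem~\ref{thm:chain}]
It remains to bound $|A_i|$. Let $i<J$. Every element of $A_i$ belongs to $A_{i-1}$, or was inserted by Rule~3 applied at level $i-1$, or was inserted by Rule 1, 2 or 4 applied at level $i$. Rule~4 inserts at most $s$ vertices at a time. Hence Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:rec}
|A_i|\le|A_{i-1}|+|\PP_{i-1}|+\frac{|\PP_i|}{\rho}+\frac{2|\PP_{i+2}|}{k},
\end{equation}
where the first two terms are omitted if $i=0$.

Let $\mu:=\max_{j\ge0}|A_j|/\rho^{j+1}$, and suppose that $\mu>1$. For $j\ge J$ we have $|A_j|=n\le\rho^{j+1}$, so the maximum is attained at some $i<J$. For every $j\ge0$ we have $|A_j|\le\mu\rho^{j+1}$, and therefore $|\PP_j|\le c\mu\rho^{j+1}$. Dividing \eqref{eq:rec} by $|A_i|=\mu\rho^{i+1}$ yields
\[
1\le\frac{1+c}{\rho}+\frac c\rho+\frac{2c\rho^2}{k}\le\frac14+\frac18+\frac12,
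\]
a contradiction. So $\mu\le1$.
\end{proof}

\section{From chains to decompositions}\label{sec:decomp}

Fix a chain as in Theorem~\ref{thm:chain}. For $P,Q\in\PP_i$ with $P$ large, condition \ref{S4} lets us define $\maj(Q,P)$ as the common value of $\maj(y,P)$ over all $y\in Q$.

\subsection{Default adjacencies}
Fix $i\ge0$.

\begin{lemma}\label{lem:majsym}
If $P,Q\in\PP_i$ are both large, then $\maj(P,Q)=\maj(Q,P)$.
\end{lemma}
\begin{proof}
Choose $L$ vertices of $P$ from distinct parts of $\PP_{i+2}$, and likewise $L$ vertices of $Q$. Consider the $L\times L$ submatrix of $M$ with these rows and columns, respectively. Each row has at most $k$ entries different from $\maj(P,Q)$. Each column has at most $k$ entries different from $\maj(Q,P)$. If the two values differed, every entry would be counted, giving $L^2\le2kL$. But $L>2k$.
\end{proof}

Let $P',Q'\in\PP_{i+1}$, possibly equal, and let $P\supseteq P'$ and $Q\supseteq Q'$ be the parts of $\PP_i$ containing them. Call a pair $(x,y)\in P'\times Q'$ \emph{firm} if $x$ does not split $Q$ or $y$ does not split $P$. The next lemma is the reason for the delay of one level.

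\begin{lemma}\label{lem:firm}
The value $M(x,y)$ is the same for all firm pairs $(x,y)\in P'\times Q'$.
\end{lemma}
\begin{proof}
By \ref{S3}, there are vertices $x_0\in P\cap A_{i+1}$ and $y_0\in Q\cap A_{i+1}$. As $P'$ and $Q'$ are types over $A_{i+1}$, the function $M(\cdot,y_0)$ has a constant value $a$ on $P'$, and $M(x_0,\cdot)$ has a constant value $b$ on $Q'$.

If $x\in P'$ does not split $Q$, then $M(x,y)=M(x,y_0)=a$ for all $y\in Q'$. If $y\in Q'$ does not split $P$, then $M(x,y)=M(x_0,y)=b$ for all $x\in P'$. If there are both such an $x$ and such a $y$, then $a=M(x,y)=b$.
\end{proof}

Define the \emph{default} $\delta_i(P',Q')$ by the first case below that applies:
\[
\delta_i(P',Q'):=\begin{cases}
M(x,y)&\text{if there is a firm pair }(x,y)\in P'\times Q',\\
\maj(Q,P)&\text{if $P$ is large},\\
\maj(P,Q)&\text{if $Q$ is large},\\
0&\text{otherwise.}
\end{cases}
\]
It is well defined by Lemma~\ref{lem:firm}, and symmetric in $P',Q'$ by Lemma~\ref{lem:majsym}. Let $D_i\subseteq\binom V2$ consist of the pairs $xy$ with $M(x,y)\ne\delta_i(P',Q')$, where $P'\ni x$ and $Q'\ni y$ are parts of $\PP_{i+1}$.

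\begin{lemma}\label{lem:errors}
For every vertex $y$:
\begin{enumerate}
\item $D_i(y)$ is contained in the union of those parts of $\PP_i$ that $y$ splits;
\item $\|D_i(y)\|_i\le\rho L$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement holds because firm pairs agree with the default.

By the first statement and \ref{S1}, the set $D_i(y)$ meets at most $\rho$ parts of $\PP_i$. It thus suffices to show that $\|D_i(y)\cap P\|_i\le L$ for every $P\in\PP_i$. This is clear if $P$ is not large, so assume that it is.

Let $Q'\in\PP_{i+1}$ and $Q\in\PP_i$ be the parts containing $y$. Put $b:=\maj(Q,P)$ and fix $y_0\in Q\cap A_{i+1}$. We claim that every $x\in D_i(y)\cap P$ lies in the minority side of $y$ or in the minority side of $y_0$ in $P$. This gives $\|D_i(y)\cap P\|_i\le2k\le L$.

If $M(x,y)\ne b$, then $x$ is in the minority side of $y$. So suppose that $M(x,y)=b$, and let $P'\in\PP_{i+1}$ contain $x$. Since $xy\in D_i$, we have $\delta_i(P',Q')\ne b$. As $P$ is large, the default must then come from a firm pair $(x',y')\in P'\times Q'$, with $M(x',y')\ne b$.

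The vertex $y'$ splits $P$, since otherwise $M(x',y')=\maj(y',P)=b$. By firmness, $x'$ does not split $Q$. The vertices $x$ and $x'$ have the same type over $A_{i+1}$, so
\[
M(x,y_0)=M(x',y_0)=M(x',y')\ne b=\maj(y_0,P).
\]
Hence $x$ is in the minority side of $y_0$, as claimed.
\end{proof}

\subsection{The merge sequence}
\begin{proposition}\label{prop:mw}
We have $\mw_1(G)\le2\rho L+\rho+1$.
\end{proposition}
\begin{proof}
Put $R_i:=\bigcup_{j\ge i}D_j$. For $j\ge J$, no vertex splits a part of $\PP_j$, so $D_j=\emptyset$ by Lemma~\ref{lem:errors}. Let $\mathcal S$ be the partition into singletons, and consider the sequence
\[
(\mathcal S,\emptyset),\quad(\PP_{J+1},R_J),\quad(\PP_J,R_{J-1}),\quad\ldots,\quad(\PP_1,R_0),\quad\bigl(\{V\},\tbinom V2\bigr).
\]
The partitions get coarser and the sets of pairs grow. Between two parts of $\PP_{i+1}$, every pair outside $R_i\supseteq D_i$ agrees with the default $\delta_i$. So this is a merge sequence.

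The step $(\PP_{J+1},R_J)$ has width $1$, as $R_J=\emptyset$. The last step has width at most $|\PP_1|\le c\rho^2\le L$. For a step $(\PP_{i+1},R_i)$ with $i<J$, we must count the parts of $\PP_{i+2}$ that meet $\{y\}\cup R_i(y)$, for a given vertex $y$.
\begin{itemize}
\item The set $D_i(y)$ meets at most $\rho L$ of them, by Lemma~\ref{lem:errors}.
\item The set $D_{i+1}(y)$ meets at most $\rho L$ parts of $\PP_{i+3}$, and hence at most $\rho L$ parts of $\PP_{i+2}$.
\item If $x\in D_j(y)$ for some $j\ge i+2$, then $y$ splits the part of $\PP_j$ containing $x$. So $y$ also splits the part of $\PP_{i+2}$ containing $x$. By \ref{S1}, all these sets $D_j(y)$ \emph{together} meet at most $\rho$ parts of $\PP_{i+2}$.
\end{itemize}
Adding the part of $y$ itself gives the stated bound.
\end{proof}

\subsection{The strategy of the flipper}
\begin{lemma}\label{lem:flipper}
If $\mw_1(G)\le w$ and $\nc(G)\le c$, then $\fw_1(G)\le w^2+cw$.
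\end{lemma}
\begin{proof}
Let $(\QQ_1,R_1),\ldots,(\QQ_m,R_m)$ be a merge sequence of radius-one width at most $w$. We may assume that $R_1=\emptyset$. The flipper plays one round for each $t=m,m-1,\ldots,1$. The invariant is that, at the start of the round for $t$, all the vertices to which the runner can move lie in a family $\FF$ of at most $w$ parts of $\QQ_t$. This holds for $t=m$, as $\QQ_m=\{V\}$.

Choose $x_P\in P$ for each $P\in\FF$. Let $\EE$ consist of the parts of $\QQ_t$ that meet $\{x_P\}\cup R_t(x_P)$ for some $P\in\FF$. Then $\FF\subseteq\EE$ and $|\EE|\le w^2$. Partition the vertices outside $\bigcup\EE$ by their types over $\{x_P\mid P\in\FF\}$. This gives at most $cw$ further classes, and so a partition of $V$ into at most $w^2+cw$ sets.

The flipper flips a part $P\in\FF$ with a part $Q\in\EE$ if some unresolved pair between them is an edge. The flipper also flips $P\in\FF$ with each further class that is contained in $N(x_P)$.

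Let $y\notin\bigcup\EE$. The pair $x_Py$ is unresolved, so every unresolved pair $xy$ with $x\in P$ has $M(x,y)=M(x_P,y)$. It follows that in the announced flip, no unresolved pair with an endpoint in $\bigcup\FF$ is an edge.

The runner moves to some $v\in\bigcup\FF$, and the next move is therefore confined to $\{v\}\cup R_t(v)$. If $t\ge2$, this set meets at most $w$ parts of $\QQ_{t-1}$, which restores the invariant. If $t=1$, then $v$ is isolated and the flipper wins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may round $c$ up to an integer. Since $\rho L=O(c^4\log(2c))$, the two bounds follow from Proposition~\ref{prop:mw} and Lemma~\ref{lem:flipper}.

For the algorithm, suppose first that $c$ is known. The saturation process makes $O(nJ)=O(n\log n)$ steps, and an applicable rule can be found in polynomial time. In Lemma~\ref{lem:sample}, choose $w_1,\ldots,w_s$ one at a time, keeping the conditional expectation of the number of bad types below $1$. This expectation is a sum of binomial tails and can be computed in polynomial time. The defaults and the merge sequence are then computed directly from their definitions.

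If $c$ is unknown, run the algorithm for every power of two $c\le2n$. Abandon a run if the initial expectation in Lemma~\ref{lem:sample} is ever at least $1$. Lemma~\ref{lem:count} does not use the assumption $\nc(G)\le c$, so every run takes polynomial time. Return a merge sequence of least width among those found. As $1\le\nc(G)\le n$, one of the tried values satisfies $\nc(G)\le c<2\nc(G)$, and its run succeeds.
\end{proof}

\section{Superlinear neighborhood complexity}\label{sec:superlinear}

\subsection{Lower bounds}
We use the known fact that graphs of small radius-one width have near-twins.

\begin{lemma}[\cite{Tor,DT}]\label{lem:twins}
Let $G$ have at least two vertices, and suppose that $|N(u)\triangle N(v)|\ge2h$ for all distinct vertices $u,v$. Then $\mw_1(G)\ge h$ and $\fw_1(G)\ge h$.
\end{lemma}
\begin{proof}
In a merge sequence, consider the first step $t$ at which two vertices $u,v$ share a part. For every $z\in N(u)\triangle N(v)$ other than $u$ and $v$, one of the pairs $uz$, $vz$ is resolved. So one of the sets $\{u\}\cup R_t(u)$ and $\{v\}\cup R_t(v)$ has at least $h$ elements, and these are singleton parts at step $t-1$.

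For flip-width, it is shown in \cite[Section~5.4]{Tor} that if $\fw_1(G)\le\ell<|V|$, then there are distinct vertices $u,v$ with $|N(u)\triangle N(v)|\le2\ell$. This gives the second bound.
\end{proof}

\begin{proposition}\label{prop:superlinear}
Let $f$ be a function with $f(t)\ge2t$ for all $t\ge1$ and $f(t)/t\to\infty$. For every $d\ge3$ there is a graph $G$ with $\mw_1(G),\fw_1(G)\ge d-1$, such that $|\TT(A)|\le f(|A|)$ for all nonempty $A\subseteq V$. Moreover, $\nc(G)\le d+1$.
\end{proposition}
\begin{proof}
Choose $g\ge5$ such that $f(t)\ge(d+1)t$ for all $t\ge g/2$. Let $G$ be a $d$-regular graph of girth at least $g$, which exists by~\cite{ES}. Two vertices have at most one common neighbor, so Lemma~\ref{lem:twins} applies with $h=d-1$.

For every nonempty $A$ we have $|\TT(A)|\le d|A|+1\le(d+1)|A|$. This bounds $\nc(G)$, and settles the case $|A|\ge g/2$.

Now let $|A|<g/2$. Consider the bipartite graph between a copy of $A$ and a copy of $V$, with the adjacency of $G$. A cycle in it would give a closed non-backtracking walk of length at most $2|A|$ in $G$, so it is a forest. Hence at most $|A|-1$ vertices have two or more neighbors in $A$. Counting also the empty set and the singletons, we get $|\TT(A)|\le2|A|$.
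\end{proof}

\subsection{Polynomial neighborhood complexity}
The following is the spanning path theorem of Chazelle and Welzl~\cite{CW}, in the sharp form that follows from Haussler's packing lemma~\cite{Hau}; see \cite[Section~5.4]{Mat}. A set \emph{crosses} a pair if it contains exactly one of its two elements.

\begin{fact}\label{fact:path}
For all $c\ge1$ and $d>1$ there is a constant $K$ with the following property. Let $\FF$ be a family of subsets of an $m$-element set $Z$. Suppose that for every $t\ge1$, any $t$ members of $\FF$ cut $Z$ into at most $ct^d$ classes. Then there is a path with vertex set $Z$ such that every member of $\FF$ crosses at most $Km^{1-1/d}$ of its edges.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We construct sets $V=Z_0\supseteq Z_1\supseteq\cdots$, ending with a singleton. Suppose that $m:=|Z_j|\ge2$, and put $t_j:=Km^{1-1/d}$. Apply Fact~\ref{fact:path} to the sets $N(z)\cap Z_j$, for $z\in Z_j$.

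Each $z\in Z_j$ splits at most $t_j$ edges of the resulting path. An average edge is therefore split by at most $mt_j/(m-1)\le2t_j$ vertices of $Z_j$. So at least half of the edges are split by at most $4t_j$ vertices of $Z_j$. Among these edges, choose a matching of size at least $(m-1)/4\ge m/8$.

Obtain $Z_{j+1}$ by deleting one endpoint of each matching edge. Let $f_j\colon Z_j\to Z_{j+1}$ send each deleted vertex to its partner, and fix all other vertices. Since $|Z_{j+1}|\le\frac78|Z_j|$ and $d>1$, we have $\sum_jt_j=O_{c,d}(n^{1-1/d})$.

For $x\in V$, put $x_0:=x$ and $x_{j+1}:=f_j(x_j)$. Let $\QQ_j$ be the partition of $V$ by the value of $x_j$. Let $R_j$ consist of the pairs $xy$ such that
\begin{equation}\label{eq:change}
M(x_l,y_l)\ne M(x_{l+1},y_{l+1})
\end{equation}
for some $l<j$. Every pair $xy\notin R_j$ satisfies $M(x,y)=M(x_j,y_j)$. Hence $(\QQ_0,R_0),(\QQ_1,R_1),\ldots$ is a merge sequence.

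Fix $x$ and $l<j$. If \eqref{eq:change} holds, then $y_l$ splits $\{x_l,x_{l+1}\}$ or $x_{l+1}$ splits $\{y_l,y_{l+1}\}$. The first case allows at most $4t_l$ values of $y_l$. In the second case $y_l$ is the deleted endpoint of a matching edge split by $x_{l+1}$, which allows at most $t_l$ values. The value of $y_l$ determines the part of $y$ in $\QQ_{j-1}$. So the width is at most $1+5\sum_lt_l=O_{c,d}(n^{1-1/d})$.

For tightness, let $d\ge2$ be an integer. Take the incidence graph of points and hyperplanes in the $d$-dimensional projective space over the $q$-element field. It has $n=\Theta(q^d)$ vertices, and any two neighborhoods differ in at least $2q^{d-1}$ vertices. By Lemma~\ref{lem:twins}, both $\mw_1$ and $\fw_1$ are $\Omega(n^{1-1/d})$. The neighborhood of a hyperplane in a set $A$ consists of the points of $A$ in the span of at most $d$ of them, and dually for points. Hence $|\TT(A)|\le2(|A|+1)^d\le2^{d+1}|A|^d$.
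\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{Larger radii}
Linear neighborhood complexity does not bound the width at all radii. Let $G$ be obtained from a clique by replacing each edge with a path of length three, and let $A$ be a nonempty vertex set. The original vertices have pairwise disjoint neighborhoods, so at most $|A|$ of them have a neighbor in $A$. At most $|A|$ subdivision vertices have both of their neighbors in $A$. Every other neighborhood in $A$ is empty or a singleton. Thus $\nc(G)\le4$, whereas $\fw_3$ is unbounded on these graphs by \cite[Section~6.2]{Tor}. A result for all radii therefore needs a stronger hypothesis, such as the one proposed in~\cite{BG}, that all transductions of the class have linear neighborhood complexity.

\paragraph{The converse}
Theorem~\ref{thm:main} has no converse. Classes of bounded degeneracy have bounded radius-one merge-width~\cite{DT}, and they include the $1$-subdivisions of cliques, whose neighborhood complexity is quadratic.

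\paragraph{Quantitative questions}
By Proposition~\ref{prop:superlinear} and Theorem~\ref{thm:main}, the largest radius-one merge-width of a graph with $\nc(G)\le c$ lies between $c-O(1)$ and $O(c^4\log(2c))$.

\begin{question}
Does $\mw_1(G)\le O(\nc(G))$ hold for all graphs $G$?
\end{question}

The authors of~\cite{DMMPT} ask for a near-linear algorithm achieving width $O(\log n)$ on classes of linear neighborhood complexity. We have not tried to optimize our running time, and Theorem~\ref{thm:main} suggests a stronger form of their question.

\begin{question}
On classes of linear neighborhood complexity, can a merge sequence of bounded radius-one width be computed in time near-linear in the number of vertices and edges?
\end{question}

\end{document}
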